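\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\dn}[1]{\left\|#1\right\|_{\diamond}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\st}{\mathsf{St}}
\newcommand{\Ch}{\mathfrak{C}}
\newcommand{\tA}{\mathcal A}\newcommand{\tC}{\mathcal C}\newcommand{\tD}{\mathcal D}
\newcommand{\tI}{\mathcal I}\newcommand{\tN}{\mathcal N}\newcommand{\tS}{\mathcal S}
\newcommand{\tU}{\mathcal U}\newcommand{\tV}{\mathcal V}\newcommand{\tW}{\mathcal W}
\newcommand{\tZ}{\mathcal Z}
\newcommand{\rA}{\mathrm A}\newcommand{\rB}{\mathrm B}\newcommand{\rE}{\mathrm E}
\newcommand{\rF}{\mathrm F}\newcommand{\rR}{\mathrm R}\newcommand{\rX}{\mathrm X}
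\newcommand{\rY}{\mathrm Y}\newcommand{\rAt}{\tilde{\mathrm A}}
\newcommand{\hC}{\widehat C}\newcommand{\hth}{\widehat\theta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The exact relation between signalling and causal influence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unitary interaction $\tU$ between Alice and Bob allows Alice to signal to Bob and, more generally, to exert causal influence on his system. Barsse, Perinotti, Tosini and Vaglini measured the two effects by diamond-norm distances $\Sigma(\tU)$ and $C(\tU)$. They proved $\Sigma\le C\le2\sqrt{2\Sigma}$, exhibited a gap for the CNOT gate, and conjectured that the gap closes for infinitely many parallel uses of any gate.

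We show that causal influence is exactly the distinguishability achieved by a specific one-bit communication protocol. As a consequence $C\le2\Sigma$ in every dimension. The pairs $(\Sigma,C)$ that occur are precisely $(0,0)$ and those with $0<\Sigma<C\le\min\{2\Sigma,2\}$.

We also show that the angle $\theta=\arcsin(C/2)$ is additive under tensor products until it reaches $\pi/2$, so that $C(\tU^{\otimes n})=2\sin\min\{n\theta,\pi/2\}$ for all $\tU$ and $n$. The conjecture follows, with exponential upper and lower bounds on the convergence of the signalling. The same method gives the least error with which $n$ uses of a gate transmit one bit, and a closed formula for the causal influence of every two-qubit gate.
\end{abstract}

\section{Introduction}

Deciding which systems can affect which others is the first step in the analysis of any network of processes~\cite{Pearl}. For quantum networks, the structure of operations that forbid communication in a given direction is well understood~\cite{Beckman,Eggeling,Schumacher}, and it underlies the theory of quantum causal models~\cite{BLO}. More recent work asks how strong a causal relation is when it is present, and several quantifiers have been proposed~\cite{Escola,Hutter,Chiribella,BPTV1}.

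Consider two parties, Alice and Bob, coupled by a unitary channel $\tU$. There is \emph{signalling} if Alice can change the state that Bob receives. There is \emph{causal influence} if some intervention on Alice's input cannot be reproduced by an intervention on her output alone. The two conditions differ in classical theory and coincide in quantum theory~\cite{Perinotti}. Barsse, Perinotti, Tosini and Vaglini~\cite{BPTV1} turned them into functions $\Sigma(\tU)$ and $C(\tU)$ with values in $[0,2]$, and proved
\begin{equation}\label{eq:old}
\Sigma(\tU)\le C(\tU)\le2\sqrt2\,\Sigma(\tU)^{1/2}.
\end{equation}
In Ref.~\cite{BPTV2} they evaluated both functions on the SWAP and CNOT gates and on their tensor powers. The CNOT has $\Sigma=1$ and $C=2$, which they interpreted as a causal effect beyond communication. Their work leaves open whether $C/\Sigma$ is bounded. It also conjectures that $\Sigma(\tU^{\otimes n})$ and $C(\tU^{\otimes n})$ have the same limit for every $\tU$.

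In this paper we determine the relation between the two functions for all unitary channels in finite dimension. The starting point is an identity (Theorem~\ref{thm:identity}). Suppose that Alice encodes a bit by swapping, or not swapping, her input with an ancilla. Then $C(\tU)$ equals the largest trace-norm distance between the two states that Bob can receive. This leads to the following results.
\begin{enumerate}
\item The square root in Eq.~\eqref{eq:old} can be removed: $C\le2\Sigma$ (Theorem~\ref{thm:linear}). Moreover, the set of attainable pairs is exactly
\[
\{(0,0)\}\cup\{(s,c):0<s<c\le\min\{2s,2\}\}
\]
(Theorem~\ref{thm:region}). Thus every interacting gate has a gap, and the CNOT has the largest one.
\item The angle $\arcsin(C/2)$ adds under tensor products, up to saturation at $\pi/2$ (Theorem~\ref{thm:additive}). Any signalling gate therefore reaches $C=2$ after an explicit finite number of parallel uses. Its signalling tends to $2$ exponentially fast, and the conjecture holds (Theorem~\ref{thm:asymptotic}).
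\item The causal influence of the worst intervention determines the least error for sending one bit with any number of uses of the gate. Adaptive protocols do no better than parallel ones (Theorem~\ref{thm:bit}).
\end{enumerate}

Several earlier ideas are close to ours. The upper bound in Eq.~\eqref{eq:old} comes from the continuity of Stinespring dilations~\cite{KSW} (see Ref.~\cite{Singh} for its sharp form), where a square root cannot be avoided for general channels. We borrow the minimax argument of Ref.~\cite{KSW}; its counterpart for homomorphisms is discussed in Ref.~\cite{Bhat}. That nearby homomorphisms of an operator algebra are related by a unitary near the identity goes back to Kadison and Ringrose~\cite{KR} and Christensen~\cite{Christensen}; see also Ref.~\cite{RWW}. Such estimates can be used to bound $C$ linearly in $\Sigma$ with a worse constant. Our Lemma~\ref{lem:disturbance} is an exact version of them for the diamond norm, and its exactness is what gives the optimal constant and additivity. The addition of angles is familiar from the discrimination of two known unitaries~\cite{Acin,DLP,CDP}, where the whole output is measured. Here only Bob's output is available. Finally, every nonlocal gate has positive capacity~\cite{BHLS}. That fact offers another route to the bare limit in the conjecture, but not to the law for finite $n$.

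Section~\ref{sec:main} recalls the definitions and proves the general results. Section~\ref{sec:examples} treats controlled gates, two-qubit gates and Clifford gates. Section~\ref{sec:conclusions} summarises the results and lists what remains open.

\medskip\noindent\textbf{Notation.} All systems $\rA,\rB,\dots$ are finite dimensional, and $d_\rA$ is the dimension of $\rA$. We write $\st(\rA)$ for the states of $\rA$ and $\Ch(\rA,\rB)$ for the channels from $\rA$ to $\rB$, with $\Ch(\rA)=\Ch(\rA,\rA)$. The channel of a unitary operator $U,V,W,Z$ is denoted by the corresponding calligraphic letter. Identity factors are often omitted. For an operator $Z$ we put $\re Z=(Z+Z^\dagger)/2$. For a unitary $Z$ we let $\angle(Z)\in[0,\pi]$ be the smallest $\alpha$ such that the spectrum of $Z$ lies in $\{e^{i\gamma}:|\gamma|\le\alpha\}$. The standard facts that we use about norms and about $\angle$ are collected in Appendix~\ref{app:norms}.

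\section{Measuring signalling and causal influence}\label{sec:main}

Throughout, $\tU$ is a unitary channel from $\rA\rB$ to $\rA'\rB'$. Alice holds $\rA$ and $\rA'$, and Bob holds $\rB$ and $\rB'$. The channel seen by Bob is
\[
\tN\coloneqq\Tr_{\rA'}\circ\,\tU\in\Ch(\rA\rB,\rB').
\]

\subsection{Definition of the functions $\Sigma(\tU)$, $C(\tU)$ and $\hC(\tU)$}

Signalling is the distance of $\tN$ from the channels that ignore Alice's input.

\begin{definition}[signalling~\cite{BPTV1,BPTV2}]
The signalling of $\tU$ from $\rA$ to $\rB'$ is
\[
\Sigma(\tU)\coloneqq\min_{\tC\in\Ch(\rB,\rB')}\dn{\tN-\Tr_\rA\otimes\,\tC}.
\]
\end{definition}

An \emph{intervention} of Alice is a channel $\tA\in\Ch(\rE\rA)$, where $\rE$ is an ancilla. The swap intervention $\tS$ has $\rE=\rAt$, a copy of $\rA$, and applies the operator $S$ that exchanges $\rAt$ and $\rA$.

\begin{definition}[causal influence]
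The causal influence of $\tU$ under the intervention $\tA$ is
\[
C(\tU;\tA)\coloneqq\min_{\tA'\in\Ch(\rE\rA')}\dn{\tU\tA\,\tU^{-1}-\tA'\otimes\tI_{\rB'}}.
\]
We set
\[
C(\tU)\coloneqq C(\tU;\tS),\qquad \hC(\tU)\coloneqq\sup_{\rE,\tA}C(\tU;\tA),
\]
and define the angles $\theta(\tU),\hth(\tU)\in[0,\pi/2]$ by $C=2\sin\theta$ and $\hC=2\sin\hth$.
\end{definition}

The function $C$ is the causal influence of Refs.~\cite{BPTV1,BPTV2}. We introduce $\hC$ to show that our conclusions do not depend on the choice of the swap as a probe. The minima exist by compactness.

An intervention can also be used to encode a bit: Alice applies $\tA$ or does nothing, and then the gate acts. The parties may start from any joint state, including a reference system $\rR$ held by Bob. The largest trace-norm distance between Bob's two final states is
\begin{equation}\label{eq:Delta}
\Delta(\tU;\tA)\coloneqq\dn{(\Tr_\rE\otimes\,\tN)(\tA\otimes\tI_\rB-\tI_{\rE\rA\rB})}.
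\end{equation}
By the Holevo--Helstrom theorem, the least error probability of this encoding for a uniform bit is $\frac12-\frac14\Delta(\tU;\tA)$.

\subsection{Properties}

We first study an arbitrary unitary $W$ on a composite system $\rX\rY$. Define $\vartheta(W)\in[0,\pi/2]$ by
\begin{equation}\label{eq:vartheta}
\cos\vartheta(W)\coloneqq\min_{\rho\in\st(\rX\rY)}\|\Tr_\rY(W\rho)\|_1 .
\end{equation}
The next lemma shows that $\vartheta(W)$ is the angle between $W$ and the unitaries on $\rX$. Its second part provides two extremal eigenstates that look the same on $\rX$. All the exact results below rest on these two states.

\begin{lemma}[optimal local unitary]\label{lem:optimal}
Let $\vartheta=\vartheta(W)$.
\begin{enumerate}
\item For every unitary $V$ on $\rX$ one has $\vartheta\le\angle\big((V^\dagger\otimes I)W\big)$.
\item If $\vartheta<\pi/2$, then $W=(V\otimes I)Z$ for a unitary $V$ on $\rX$ and a unitary $Z$ with $\angle(Z)=\vartheta$. Moreover, there are states $\rho_\pm\in\st(\rX\rY)$ such that
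\begin{equation}\label{eq:pair}
Z\rho_\pm=e^{\pm i\vartheta}\rho_\pm,\qquad \Tr_\rY\rho_+=\Tr_\rY\rho_- .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $Z=(V^\dagger\otimes I)W$. For every state $\rho$,
\begin{equation}\label{eq:chain}
\|\Tr_\rY(W\rho)\|_1=\|\Tr_\rY(Z\rho)\|_1\ge\re\Tr(Z\rho)\ge\cos\angle(Z).
\end{equation}

2. Write the trace norm in Eq.~\eqref{eq:vartheta} as a maximum over contractions $K$ on $\rX$. The function $\re\Tr[(K^\dagger\otimes I)W\rho]$ is real bilinear, and both variables range over compact convex sets. By the minimax theorem there is a contraction $K$ with
\[
\re\big[(K^\dagger\otimes I)W\big]\ge\cos\vartheta\;I .
\]
Take a polar decomposition $K=VP$, with $V$ unitary and $0\le P\le I$, and put $Z=(V^\dagger\otimes I)W$. If $\xi$ is a unit eigenvector of $Z$ with eigenvalue $z$, the last inequality gives
\[
\bra\xi P\otimes I\ket\xi\,\re z\ge\cos\vartheta>0 .
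\]
The first factor lies in $[0,1]$, so $\re z\ge\cos\vartheta$. Hence $\angle(Z)\le\vartheta$, and equality holds by part 1.

If $\vartheta=0$, then $Z=I$ and any $\rho_+=\rho_-$ will do. Assume $\vartheta>0$, and let $\rho$ attain the minimum in Eq.~\eqref{eq:vartheta}. Both inequalities in Eq.~\eqref{eq:chain} are then equalities. The first equality forces $\Tr_\rY(Z\rho)$ to be positive semidefinite, and in particular Hermitian. The second forces $\rho$ to be supported on $P_++P_-$, where $P_\pm$ is the spectral projector of $Z$ for $e^{\pm i\vartheta}$. The terms $P_+\rho P_-$ and $P_-\rho P_+$ cancel in $Z\rho-\rho Z^\dagger$, and therefore
\[
0=\Tr_\rY(Z\rho-\rho Z^\dagger)=2i\sin\vartheta\,\big[\Tr_\rY(P_+\rho P_+)-\Tr_\rY(P_-\rho P_-)\big].
\]
The operators $P_\pm\rho P_\pm$ thus have equal marginals on $\rX$, and their traces add up to $1$. The states $\rho_\pm=2P_\pm\rho P_\pm$ satisfy Eq.~\eqref{eq:pair}.
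\end{proof}

We can now show that the distance of $\tW$ from the operations on $\rX$ is fully visible on $\rY$ and a reference system.

\begin{lemma}[distance equals disturbance]\label{lem:disturbance}
For every unitary $W$ on $\rX\rY$,
\[
\min_{\tC\in\Ch(\rX)}\dn{\tW-\tC\otimes\tI_\rY}=\dn{\Tr_\rX\circ\,(\tW-\tI_{\rX\rY})}=2\sin\vartheta(W).
\]
The minimum is attained by a unitary channel.
\end{lemma}

\begin{proof}
Call the first two quantities $\ell$ and $\delta$, and let $\vartheta=\vartheta(W)$. Discarding $\rX$ shows that $\delta\le\ell\le2$.

Suppose that $\vartheta<\pi/2$, and take $V,Z,\rho_\pm$ from Lemma~\ref{lem:optimal}. Then
\[
\ell\le\dn{\tW-\tV\otimes\tI}=\dn{\tZ-\tI}\le2\sin\vartheta
\]
by Lemma~\ref{lem:angles}. For the lower bound on $\delta$, let $\psi_\pm$ be purifications of $\rho_\pm$ on $\rX\rY\rR$. They are eigenvectors of $Z$ with eigenvalues $e^{\pm i\vartheta}$. They have the same marginal on $\rX$, so there is a unitary $G$ on $\rY\rR$ with $G\psi_+=\psi_-$. Add a reference qubit $\rF$ and take the input
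\[
\Psi=\tfrac1{\sqrt2}\big(\psi_+\otimes\ket0+\psi_-\otimes\ket1\big).
\]
The unitary $G\otimes\proj0+I\otimes\proj1$ acts on $\rY\rR\rF$ only, and it maps
\[
\Psi\mapsto\psi_-\otimes\frac{\ket0+\ket1}{\sqrt2},\qquad
W\Psi\mapsto V\psi_-\otimes\frac{e^{i\vartheta}\ket0+e^{-i\vartheta}\ket1}{\sqrt2}.
\]
The two states of $\rF$ are pure with overlap $\cos\vartheta$, so their trace-norm distance is $2\sin\vartheta$. Hence $\delta\ge2\sin\vartheta$.

Suppose now that $\vartheta=\pi/2$. Then $\Tr_\rY(W\rho)=0$ for some state $\rho$, which we purify to $\psi$ on $\rX\rY\rR$. Expand $\psi=\sum_j\ket j\otimes\eta_j$ and $W\psi=\sum_j\ket j\otimes\eta'_j$ in a basis of $\rX$. The matrix elements of $\Tr_\rY(W\rho)$ are the inner products $\langle\eta_k|\eta_j'\rangle$, so these all vanish. The marginals of $\psi$ and $W\psi$ on $\rY\rR$ are therefore orthogonal. Thus $\delta=\ell=2$, and every channel $\tC$ is optimal.
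\end{proof}

\begin{theorem}[Causal influence equals a communication distance]\label{thm:identity}
Let $\tA$ be an intervention given by a unitary operator $a$ on $\rE\rA$. Then
\[
C(\tU;\tA)=\Delta(\tU;\tA)=2\sin\vartheta(UaU^\dagger),
\]
where $\vartheta$ refers to $\rX=\rE\rA'$ and $\rY=\rB'$. In particular,
\begin{equation}\label{eq:identity}
C(\tU)=\dn{(\Tr_{\rAt}\otimes\,\tN)(\tS\otimes\tI_\rB-\tI)},\qquad\theta(\tU)=\vartheta(USU^\dagger).
\end{equation}
Moreover, the supremum defining $\hC(\tU)$ may be restricted to unitary interventions.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:disturbance} to $W=UaU^\dagger$. Composition with $\tU$ preserves the diamond norm, so
\[
\dn{\Tr_{\rE\rA'}\circ\,(\tW-\tI)}=\dn{\Tr_{\rE\rA'}\circ\,\tU\circ(\tA-\tI)}=\Delta(\tU;\tA).
\]
For the last claim, write a general intervention as $\tA=\Tr_\rF\circ\,\tA_1(\proj0_\rF\otimes\cdot)$, with $\tA_1$ unitary on $\rF\rE\rA$. If $\tA_1'$ is optimal for $\tA_1$, the choice $\tA'=\Tr_\rF\circ\,\tA_1'(\proj0_\rF\otimes\cdot)$ shows that $C(\tU;\tA)\le C(\tU;\tA_1)$.
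\end{proof}

Equation~\eqref{eq:identity} removes the optimisation over channels from the definition of $C$. It also gives the following improvement of both sides of Eq.~\eqref{eq:old}.

\begin{theorem}[Linear bounds]\label{thm:linear}
For every bipartite unitary channel,
\[
\Sigma(\tU)\le\sqrt{1-d_\rA^{-2}}\;C(\tU),\qquad C(\tU)\le\hC(\tU)\le2\,\Sigma(\tU).
\]
\end{theorem}

\begin{proof}
Let $\tC$ be optimal for $\Sigma(\tU)$, and let $\tA$ be a unitary intervention. Since $(\Tr_{\rE\rA}\otimes\,\tC)(\tA-\tI)=0$, Theorem~\ref{thm:identity} gives
\[
C(\tU;\tA)=\dn{\big[\Tr_\rE\otimes\,(\tN-\Tr_\rA\otimes\,\tC)\big](\tA-\tI)}\le2\,\Sigma(\tU).
\]
Hence $C\le\hC\le2\Sigma$.

For the first bound we may assume $d=d_\rA\ge2$. Choose $\tC=\tN(I/d\otimes\cdot)$. Let $\rho\in\st(\rA\rB\rR)$ and let $O$ be a Hermitian contraction on $\rB'\rR$. We have to bound
\[
\mu\coloneqq\Tr\big[O\,(\tN-\Tr_\rA\otimes\,\tC)(\rho)\big].
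\]
Define on $\rAt\rA\rB\rR$ the Hermitian operator
\begin{equation}\label{eq:D}
D\coloneqq U^\dagger OU-S\,U^\dagger OU\,S .
\end{equation}
For every state $\sigma$ we have $\Tr(D\sigma)=\Tr[O\,(\Tr_{\rAt}\otimes\,\tN)(\sigma-S\sigma S)]$. Equation~\eqref{eq:identity} then gives $\|D\|_\infty\le C$, where $C=C(\tU)$. For the state $\sigma=I_{\rAt}/d\otimes\rho$ one finds
\[
\Tr(D\sigma)=\mu,\qquad\Tr(S\sigma)=1/d .
\]
If $C=0$, then $\mu=0$. Otherwise put $r=\sqrt{1-d^{-2}}$. The operators $D$ and $S$ anticommute, so
\[
\Big(\frac rC\,D+\frac1d\,S\Big)^2=\frac{r^2}{C^2}\,D^2+\frac1{d^2}\,I\le I .
\]
Taking the expectation of $rD/C+S/d$ in $\sigma$ gives $r\mu/C+d^{-2}\le1$, that is, $\mu\le rC$.
\end{proof}

\begin{remark}[Meaning of the gap]
The function $C$ compares two encodings of Alice with each other. The function $\Sigma$ compares all her encodings with one common no-signalling channel. They are related as a diameter is related to a radius, and for controlled gates this is literally true (Proposition~\ref{prop:controlled}). The values found in Ref.~\cite{BPTV2} for the CNOT are an instance: $C=2$ says that one bit can be sent without error. In this sense all of the causal influence of a quantum unitary can be observed through communication.
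\end{remark}

\subsubsection{Additivity for tensor products and asymptotic quantities}

In a tensor product of gates, Alice holds all the $\rA$ systems and Bob all the $\rB$ systems. Both $\Sigma$ and $C$ are known to be monotone under this operation~\cite{BPTV2}. For $C$ we obtain the exact composition law.

\begin{lemma}[addition of angles]\label{lem:additive}
Let $W_j$ be a unitary on $\rX_j\rY_j$, for $j=1,2$. With respect to $\rX=\rX_1\rX_2$ and $\rY=\rY_1\rY_2$,
\[
\vartheta(W_1\otimes W_2)=\min\{\vartheta(W_1)+\vartheta(W_2),\pi/2\}.
\]
\end{lemma}

\begin{proof}
Write $\vartheta_j=\vartheta(W_j)$. If one of these angles is $\pi/2$, a product state in Eq.~\eqref{eq:vartheta} gives the value $0$, and the claim follows. Otherwise take $V_j,Z_j,\rho_{j,\pm}$ from Lemma~\ref{lem:optimal}. Since $\angle(Z_1\otimes Z_2)\le\vartheta_1+\vartheta_2$, part 1 of that lemma gives the inequality ``$\le$''.

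For the converse, let $\omega$ be the common marginal on $\rX$ of the four states $\rho_{1,\pm}\otimes\rho_{2,\pm}$, and put
\[
\tau_\pm=\tfrac12\big(\rho_{1,+}\otimes\rho_{2,\pm}+\rho_{1,-}\otimes\rho_{2,\mp}\big).
\]
By Eq.~\eqref{eq:pair},
\[
\Tr_\rY\big[(W_1\otimes W_2)\tau_\pm\big]=\cos(\vartheta_1\pm\vartheta_2)\,(V_1\otimes V_2)\,\omega .
\]
If $\vartheta_1+\vartheta_2\le\pi/2$, the state $\tau_+$ shows that $\vartheta(W_1\otimes W_2)\ge\vartheta_1+\vartheta_2$. If $\vartheta_1+\vartheta_2>\pi/2$, the two cosines have opposite signs. A mixture of $\tau_+$ and $\tau_-$ then gives the value $0$ in Eq.~\eqref{eq:vartheta}.
\end{proof}

\begin{theorem}[Causal influence of tensor products]\label{thm:additive}
For all bipartite unitary channels, $\theta(\tU\otimes\tV)=\min\{\theta(\tU)+\theta(\tV),\pi/2\}$. In particular, for every $n\ge1$,
\[
C(\tU^{\otimes n})=2\sin\min\{n\,\theta(\tU),\pi/2\}.
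\]
\end{theorem}

\begin{proof}
The swap of two copies of $\rA_1\rA_2$ is the tensor product of the swaps for $\rA_1$ and for $\rA_2$. The claim follows from Eq.~\eqref{eq:identity} and Lemma~\ref{lem:additive}.
\end{proof}

To pass from causal influence to signalling, we count the messages that can be sent without error.

\begin{lemma}[zero-error messages]\label{lem:messages}
Suppose that $\rho_1,\dots,\rho_M\in\st(\rA\rB\rR)$ have the same marginal on $\rB\rR$, and that the states $\tN(\rho_j)$ of $\rB'\rR$ are mutually orthogonal. Then $\Sigma(\tU)\ge2(1-1/M)$.
\end{lemma}

\begin{proof}
For any channel $\tC$, the state $\sigma=(\Tr_\rA\otimes\,\tC)(\rho_j)$ does not depend on $j$. The support of some $\tN(\rho_j)$ has probability at most $1/M$ in $\sigma$. For this $j$ we get $\|\tN(\rho_j)-\sigma\|_1\ge2(1-1/M)$.
\end{proof}

Let $\Sigma_\infty(\tU)$ and $C_\infty(\tU)$ be the limits of $\Sigma(\tU^{\otimes n})$ and $C(\tU^{\otimes n})$. Their equality is the conjecture of Ref.~\cite{BPTV2}.

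\begin{theorem}[Asymptotic equivalence]\label{thm:asymptotic}
If $\Sigma(\tU)=0$, then $\Sigma(\tU^{\otimes n})=C(\tU^{\otimes n})=0$ for all $n$. If $\Sigma(\tU)>0$, put $n_0=\lceil\pi/(2\theta(\tU))\rceil$. Then $C(\tU^{\otimes n})=2$ if and only if $n\ge n_0$, and for every $n\ge1$
\begin{equation}\label{eq:rate}
\Big(1+\tfrac12d_\rA^2\,\Sigma(\tU)\Big)^{-n}\le1-\tfrac12\Sigma(\tU^{\otimes n})\le2^{-\lfloor n/n_0\rfloor}.
\end{equation}
In particular, $\Sigma_\infty(\tU)=C_\infty(\tU)\in\{0,2\}$ for every $\tU$.
\end{theorem}

\begin{proof}
The first claim and the claim about $C$ follow from Theorems~\ref{thm:linear} and~\ref{thm:additive}.

Apply Eq.~\eqref{eq:identity} to $\tU^{\otimes n_0}$, and let $\sigma$ be a state that attains the diamond norm, which equals $2$. The states $\Tr_{\rAt}\sigma$ and $\Tr_{\rAt}(S\sigma S)$ agree on Bob's input and reference, and their outputs are orthogonal. Use either of them independently on each of $\lfloor n/n_0\rfloor$ blocks of $n_0$ gates, and feed a fixed state to the remaining gates. Lemma~\ref{lem:messages} applies with $M=2^{\lfloor n/n_0\rfloor}$ and gives the right inequality in Eq.~\eqref{eq:rate}.

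Put $\lambda=1+\frac12d_\rA^2\Sigma(\tU)$. By Lemma~\ref{lem:domination}, there is a channel $\tC'$ such that $\lambda\Tr_\rA\otimes\,\tC'-\tN$ is completely positive. This property passes to tensor powers, so
\[
(\Tr_\rA\otimes\,\tC')^{\otimes n}=\lambda^{-n}\tN^{\otimes n}+(1-\lambda^{-n})\,\tD_n
\]
for some channel $\tD_n$. Therefore $\Sigma(\tU^{\otimes n})\le2(1-\lambda^{-n})$, which is the left inequality.
\end{proof}

\begin{remark}[Rate of convergence]
Since $\Sigma/2\le\theta\le\pi/2$, we have $n_0\le2\pi/\Sigma(\tU)$. The exponential decay rate of $2-\Sigma(\tU^{\otimes n})$ therefore lies between $\frac{\ln2}{2\pi}\Sigma(\tU)$ and $\frac12d_\rA^2\Sigma(\tU)$. For fixed $d_\rA$, it is proportional to the single-use signalling up to constants. The right inequality in Eq.~\eqref{eq:rate} is an equality for the CNOT, where $n_0=1$. The left one must depend on the dimension, since the SWAP has rate $2\ln d_\rA$~\cite{BPTV2}.
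\end{remark}

\subsubsection{Sequential composition and transmission of one bit}

Causal influence is not monotone under sequential composition~\cite{BPTV2}. It is nevertheless controlled by the angle $\hth$.

Consider protocols in which Alice sends a uniform bit to Bob with one use of each of the gates $\tU_1,\dots,\tU_n$, in this order. The parties start from any joint state that is independent of the bit. Before, between and after the gates they may apply local channels, and Alice's channels may depend on the bit. Bob may also send arbitrary quantum systems to Alice. At the end, Bob measures his systems and guesses the bit.

\begin{theorem}[Least error for one bit]\label{thm:bit}
The infimum of the error probability over all such protocols is
\[
\tfrac12\Big(1-\sin\min\Big\{\textstyle\sum_{j=1}^n\hth(\tU_j),\ \pi/2\Big\}\Big).
\]
It is approached by protocols that use the gates in parallel, with no communication from Bob to Alice. Consequently,
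\[
\hth(\tU\otimes\tV)=\min\{\hth(\tU)+\hth(\tV),\pi/2\},\qquad\hth(\tV\circ\tU)\le\hth(\tU)+\hth(\tV).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:identity}, there are unitary interventions $a_j$ with $\vartheta(U_ja_jU_j^\dagger)$ arbitrarily close to $\hth(\tU_j)$. Let Alice encode the bit by applying $a_1\otimes\dots\otimes a_n$ or doing nothing. By Lemma~\ref{lem:additive} and Theorem~\ref{thm:identity}, the error of this parallel protocol approaches the stated value.

For the converse we may assume $\alpha\coloneqq\sum_j\hth(\tU_j)<\pi/2$. Store the bit in a qubit of Alice. Dilate all local channels to unitaries, and include their ancillas in the initial state. The two possible initial states are then $\rho$ and $a\rho a^\dagger$, where $a$ flips Alice's qubit, and the subsequent evolution is a fixed unitary.

Let $G$ be the evolution up to a given step. We claim that
\[
GaG^\dagger=VZ,
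\]
where $V$ is a unitary on the systems then held by Alice, and $\angle(Z)$ is at most the sum of $\hth(\tU_j)$ over the gates used so far. Initially this holds with $V=a$ and $Z=I$. A local unitary preserves the claim, and so does the transfer of a system from Bob to Alice. When $U_j$ acts, $V$ is a unitary intervention for it, so $\vartheta(U_jVU_j^\dagger)\le\hth(\tU_j)$. Lemma~\ref{lem:optimal} gives $U_jVU_j^\dagger=V'Z'$, with $V'$ on Alice's side and $\angle(Z')\le\hth(\tU_j)$. The new operator is $V'\,(Z'U_jZU_j^\dagger)$, and the claim follows from Lemma~\ref{lem:angles}.

At the end, the two global states are $\sigma$ and $VZ\sigma Z^\dagger V^\dagger$, with $\angle(Z)\le\alpha$. The unitary $V$ does not affect Bob's marginal. His two states are therefore at trace-norm distance at most $2\sin\alpha$, and his error is at least $\frac12(1-\sin\alpha)$.

Finally, a protocol for one use of $\tU\otimes\tV$, or of $\tV\circ\tU$, is also a protocol for the pair $\tU,\tV$. This gives the two upper bounds on $\hth$. Product interventions give the lower bound for $\tU\otimes\tV$.
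\end{proof}

\section{Examples}\label{sec:examples}

We now evaluate the functions on three families of gates. The first family shows that the dimension-independent bounds obtained above cannot be improved.

\subsection{Controlled gates}

Let $U=\sum_j\proj j_\rA\otimes U_j$, where the $U_j$ are unitaries on $\rB$.

\begin{proposition}[Radius and diameter]\label{prop:controlled}
For a controlled gate,
\[
\Sigma(\tU)=\min_{\tC\in\Ch(\rB)}\max_j\dn{\tU_j-\tC},\qquad C(\tU)=\max_{j,k}\dn{\tU_j-\tU_k}.
\]
\end{proposition}

\begin{proof}
For Hermitian-preserving maps $\mathcal L_j$, the map $\rho\mapsto\sum_j\mathcal L_j(\bra j\rho\ket j)$ has diamond norm $\max_j\dn{\mathcal L_j}$. The upper bound follows from the triangle inequality, and the lower bound from inputs in the basis $\ket j$. Now $\tN(\rho)=\sum_j\tU_j(\bra j\rho\ket j)$. Hence $\tN-\Tr_\rA\otimes\,\tC$ has this form with the maps $\tU_j-\tC$. The map in Eq.~\eqref{eq:identity} has this form too, with control $\rAt\rA$ and the maps $\tU_k-\tU_j$.
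\end{proof}

With only two distinct channels $\tU_j$, their average shows that $\Sigma=C/2$. At the other extreme, the radius can be almost as large as the diameter. We show this with a gate that applies a phase when Bob's label is at least Alice's. Let $\rA$ and $\rB$ have the basis $\ket0,\dots,\ket{2^m-1}$, with $m\ge1$, and put $\Pi_j=\sum_{b\ge j}\proj b$.

\begin{lemma}[signalling of the comparison gate]\label{lem:comparison}
For $0<\varphi\le\pi$, the controlled gate with $U_j=e^{i\varphi\Pi_j}$ satisfies
\[
\Sigma(\tU)\ge2\sin(\varphi/2)-4/\sqrt m .
\]
\end{lemma}

The proof is in Appendix~\ref{app:proofs}. Interpolating between the two extremes gives all possible pairs of values.

\begin{theorem}[Attainable values of signalling and causal influence]\label{thm:region}
There is a bipartite unitary channel with $\Sigma(\tU)=s$ and $C(\tU)=c$ if and only if $s=c=0$ or
\[
0<s<c\le\min\{2s,2\}.
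\]
Every such pair is attained by a diagonal gate.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:linear}. The identity gate gives $(0,0)$.

Fix $c=2\sin(\varphi/2)$ with $0<\varphi\le\pi$, and fix $s\in[c/2,c)$. Choose $m$ with $c-4/\sqrt m\ge s$. For $t\in[0,1]$, let $\tU^{(t)}$ be the controlled gate with
\[
U_1=e^{i\varphi\Pi_1},\qquad U_j=e^{it\varphi\Pi_j}\quad(j\ne1).
\]
The projectors are nested and $\Pi_0=I$. It follows that the spectrum of each $U_j^\dagger U_k$ lies in an arc of length $\varphi$. For $U_0^\dagger U_1$ the spectrum consists of the two endpoints of such an arc. By Lemma~\ref{lem:angles} and Proposition~\ref{prop:controlled}, $C(\tU^{(t)})=c$ for all $t$.

At $t=0$ there are only two distinct channels $\tU_j$, so $\Sigma(\tU^{(0)})=c/2\le s$. At $t=1$, Lemma~\ref{lem:comparison} gives $\Sigma(\tU^{(1)})\ge s$. The function $\Sigma$ is continuous, since $|\Sigma(\tU)-\Sigma(\tV)|\le\dn{\tU-\tV}$~\cite{BPTV2}. Hence $\Sigma(\tU^{(t)})=s$ for some $t$.
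\end{proof}

\subsection{Two-qubit gates}

The functions $\Sigma$, $C$ and $\hC$ are unchanged by local unitaries before and after the gate. For $C$ this is seen from Eq.~\eqref{eq:identity}, because $S$ commutes with $V\otimes V$. Up to local unitaries and a phase, every two-qubit gate has the form~\cite{KrausCirac,HVC}
\[
U=\exp\Big(i\sum_{j=1}^3c_j\,\sigma_j\otimes\sigma_j\Big)=\sum_{j=0}^3u_j\,\sigma_j\otimes\sigma_j,\qquad\frac\pi4\ge c_1\ge c_2\ge|c_3|,
\]
where $\sigma_0=I$ and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The numbers $|u_j|^2$ add up to $1$ and are the operator Schmidt weights of $U$. Let $p=\max_j|u_j|^2$.

\begin{theorem}[Causal influence of two-qubit gates]\label{thm:qubits}
For every two-qubit gate,
\[
C(\tU)=\begin{cases}4\sqrt{p(1-p)}&\text{if }p\ge1/2,\\2&\text{if }p\le1/2,\end{cases}
\qquad\hth(\tU)=\min\{2(c_1+c_2),\pi/2\}.
\]
\end{theorem}

\begin{proof}
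Let $\Phi_0$ be the singlet vector of $\rAt\rA$, so that $S=I-2\proj{\Phi_0}$. The vectors $\Phi_j=(I\otimes\sigma_j)\Phi_0$ form the Bell basis. Identify $\mathbb C^4\otimes\mathbb C^2$ with $\rAt\rA\rB$ through the unitary $\ket j\otimes\eta\mapsto\Phi_j\otimes\sigma_j\eta$. With $u=(u_0,\dots,u_3)$, we then have
\[
W\coloneqq USU^\dagger=(I-2\proj u)\otimes I,\qquad\proj{\Phi_j}\otimes I_\rB=\proj j\otimes I .
\]
Since $\Tr(\sigma_j\sigma_k)=2\delta_{jk}$, every operator $x$ on $\mathbb C^4$ satisfies
\begin{equation}\label{eq:diag}
\Tr_\rB(x\otimes I/2)=\sum_jx_{jj}\proj{\Phi_j}.
\end{equation}

Let $|u_l|^2=p$ and take $V=I-2\proj{\Phi_l}$. Then $V^\dagger W$ is a product of two reflections, and $\angle(V^\dagger W)=2\arccos\sqrt p$. Lemma~\ref{lem:optimal} gives $\cos\theta(\tU)\ge\max\{2p-1,0\}$. This settles the case $p=1$.

For the opposite inequality, let $v\in\mathbb C^4$ be a unit vector orthogonal to $u$. Use the state $\frac12(\proj u+\proj v)\otimes I/2$ in Eq.~\eqref{eq:vartheta}. By Eq.~\eqref{eq:diag},
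\[
\cos\theta(\tU)\le\tfrac12\sum_j\big||v_j|^2-|u_j|^2\big| .
\]
If $p\le1/2$, the lengths $|u_j|^2$ are the sides of a closed polygon, so $\sum_j|u_j|^2e^{i\chi_j}=0$ for suitable phases. The choice $v_j=e^{i\chi_j}u_j$ makes the bound vanish. If $1/2<p<1$, choose $v_l=-u_l\sqrt{(1-p)/p}$ and $v_j=u_j\sqrt{p/(1-p)}$ for $j\ne l$. The bound is then $2p-1$. Thus $\cos\theta(\tU)=\max\{2p-1,0\}$, which is the formula for $C$.

We turn to $\hth$. The eigenphases of $U$ are $-c_3\pm(c_1+c_2)$ and $c_3\pm(c_1-c_2)$. Hence $Z=e^{ic_3}U$ has $\angle(Z)=c_1+c_2$. For any unitary intervention $a$, Lemmas~\ref{lem:optimal} and~\ref{lem:angles} give
\[
\vartheta(UaU^\dagger)\le\angle(a^\dagger Za\,Z^\dagger)\le2(c_1+c_2).
\]
For $a=\sigma_3$ one has
\[
UaU^\dagger=a\,\exp\big[-2i(c_1\,\sigma_1\otimes\sigma_1+c_2\,\sigma_2\otimes\sigma_2)\big].
\]
The exponential is diagonal in the Bell basis of $\rA\rB$, with eigenphases $\pm2(c_1+c_2)$ and $\pm2(c_1-c_2)$. All Bell states have marginal $I/2$. Mixtures of them therefore give $\Tr_\rB(UaU^\dagger\rho)=z\,\sigma_3/2$, for every $z$ between $\cos2(c_1+c_2)$ and $\cos2(c_1-c_2)\ge0$. This shows that $\vartheta(UaU^\dagger)\ge\min\{2(c_1+c_2),\pi/2\}$.
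\end{proof}

\begin{remark}[Consequences for two qubits]
The supremum in $\hC$ is attained here. By Theorem~\ref{thm:bit} and its proof, the least number of uses of a non-product two-qubit gate that transmits one bit without error, with prior entanglement, is exactly
\[
\Big\lceil\frac{\pi}{4(c_1+c_2)}\Big\rceil .
\]
(Transmission with a single use, with the bit written directly on Alice's qubit, was studied in Ref.~\cite{HVC}.) Theorem~\ref{thm:linear} and the choice $\tC=\tI$ give $\sin\hth(\tU)\le\Sigma(\tU)\le2\sin(c_1+c_2)$. Thus $\Sigma(\tU)=2(c_1+c_2)+O\big((c_1+c_2)^3\big)$ for weak gates. Finally, $C$ and $\hC$ can differ: the square root of the SWAP has $p=5/8$, so $C=\sqrt{15}/2$, while $\hC=2$.
\end{remark}

\subsection{Clifford gates}

Let all four systems consist of qubits, and let $U$ be a Clifford gate. For a Pauli operator $P$ on $\rA$, let $Q(P)$ be the factor on $\rB'$ of $U(P\otimes I)U^\dagger$. Up to phases, $Q$ is a group homomorphism. Let $M$ be the size of its image. The averaging argument of Ref.~\cite{BPTV2} extends to this class.

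\begin{proposition}[Signalling and causal influence of Clifford gates]\label{prop:clifford}
One has $\Sigma(\tU)=2(1-1/M)$. If $M>1$, then $C(\tU)=2$.
\end{proposition}

\begin{proof}
We have $\tN(P\rho P)=Q(P)\,\tN(\rho)\,Q(P)$. Average over $P$ and put $\tC=\tN(I/d_\rA\otimes\cdot)$. Then $\Tr_\rA\otimes\,\tC$ is a uniform mixture of $M$ channels, one of which is $\tN$. Hence $\Sigma(\tU)\le2(1-1/M)$.

For the converse, choose an input $\rho$ whose output on $\rB'\rR$ is maximally entangled. The states $P\rho P$ agree on $\rB\rR$ and produce $M$ mutually orthogonal outputs. Lemma~\ref{lem:messages} gives the matching lower bound.

If $M>1$, some Pauli operator $O$ on $\rB'$ anticommutes with some $Q(P)$. Then $U^\dagger OU=\pm P_1\otimes P_2$ for Pauli operators with $P_1\neq I$. The operator in Eq.~\eqref{eq:D} is $D=\pm(I\otimes P_1-P_1\otimes I)\otimes P_2$, so $C(\tU)\ge\|D\|_\infty=2$.
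\end{proof}

For $n$ copies of the CNOT and of the qubit SWAP one has $M=2^n$ and $M=4^n$, respectively. This agrees with the values in Ref.~\cite{BPTV2}.

\section{Outlook and conclusions}\label{sec:conclusions}

We have shown that the causal influence of a unitary channel equals the distinguishability that Bob obtains when Alice encodes a bit in the intervention used to probe it. The proof finds two extremal eigenstates with the same marginal on Alice's side, which lets Bob transfer their relative phase to a qubit of his own. Table~\ref{tab:values} collects the resulting values.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Gate & $\Sigma$ & $C$\\
\hline
Controlled & radius of $\{\tU_j\}$ & diameter of $\{\tU_j\}$\\
Two-qubit & between $\sin\hth$ and $2\sin(c_1+c_2)$ & $2\sin\min\{2\arccos\sqrt p,\pi/2\}$\\
Clifford, $M>1$ & $2(1-1/M)$ & $2$\\
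$\tU^{\otimes n}$, $\Sigma(\tU)>0$ & $2-e^{-\Theta(n)}$ & $2\sin\min\{n\theta(\tU),\pi/2\}$\\
\hline
\end{tabular}
\caption{Signalling and causal influence of the gates considered in this paper.}
\label{tab:values}
\end{table}

\begin{description}
\item[The gap for a single use.] Every interacting gate has $\Sigma<C\le2\Sigma$. Apart from $C\le2$, there is no further dimension-independent constraint. The ratio $C/\Sigma$ takes every value in $(1,2]$, for arbitrarily weak gates as well as for gates with $C=2$.

\item[The gap for many uses.] Causal influence saturates after exactly $\lceil\pi/(2\theta)\rceil$ parallel uses. Signalling never saturates, but it approaches the same value exponentially fast. The common limit records only whether the gate signals at all. The strength of the gate is instead captured by the additive angles $\theta$ and $\hth$.
\end{description}

Some questions remain open. We have bounded the decay rate of $2-\Sigma(\tU^{\otimes n})$ from both sides, but we have not computed it for a general gate. We do not know the best constant in the first bound of Theorem~\ref{thm:linear} for fixed $d_\rA$, nor a closed formula for $\Sigma$ on all two-qubit gates. It would also be interesting to know which probabilistic theories satisfy Theorem~\ref{thm:identity}. Classical theory does not, since it admits causal influence without signalling~\cite{Perinotti}.

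\appendix

\section{Norms}\label{app:norms}

\textbf{The trace norm.} One has $\|X\|_1=\max\{\re\Tr(K^\dagger X):\|K\|_\infty\le1\}$. The equality $\|X\|_1=\re\Tr X$ holds only if $X\ge0$. Two pure states with overlap of modulus $r$ are at trace-norm distance $2\sqrt{1-r^2}$.

\medskip\noindent\textbf{The diamond norm.} For a Hermitian-preserving map $\mathcal L$, the norm $\dn{\mathcal L}$ is the maximum of $\|(\mathcal L\otimes\tI_\rR)(\rho)\|_1$ over reference systems $\rR$ and states $\rho$. The maximum is attained on a pure state. The norm is submultiplicative under composition, multiplicative under tensor products, and equal to $1$ on channels~\cite{Watrous}. For two channels it is given by the semidefinite program~\cite{WatrousSDP}
\begin{equation}\label{eq:sdp}
\tfrac12\dn{\tC-\tD}=\min\big\{\|\Tr_{\rm out}H\|_\infty:\ H\ge0,\ H\ge J(\tC)-J(\tD)\big\},
\end{equation}
where $J$ denotes the unnormalised Choi operator.

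\begin{lemma}[Angles of unitaries]\label{lem:angles}
Let $Z,Z_1,Z_2$ be unitaries on the same space.
\begin{enumerate}
\item $\angle(Z_1Z_2)\le\angle(Z_1)+\angle(Z_2)$.
\item If $\angle(Z)\le\alpha\le\pi/2$, then $\dn{\tZ-\tI}\le2\sin\alpha$. Equality holds if both $e^{\pm i\alpha}$ are eigenvalues of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The smallest eigenvalue of $\re Z$ is $\cos\angle(Z)$. Thus $\angle(Z)$ is the maximum of $\arccos\re\bra\psi Z\ket\psi$ over unit vectors $\psi$. This is the geodesic distance between $\psi$ and $Z\psi$ on the unit sphere, so part 1 is the triangle inequality. For part 2, every unit vector satisfies $|\bra\psi Z\otimes I\ket\psi|\ge\cos\alpha$. Equality holds for a balanced superposition of eigenvectors with eigenvalues $e^{\pm i\alpha}$.
\end{proof}

\section{Proofs}\label{app:proofs}

\begin{lemma}[domination by a no-signalling channel]\label{lem:domination}
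Let $\lambda=1+\frac12d_\rA^2\Sigma(\tU)$. There is a channel $\tC'\in\Ch(\rB,\rB')$ such that $\lambda\Tr_\rA\otimes\,\tC'-\tN$ is completely positive.
\end{lemma}

\begin{proof}
Write $d=d_\rA$ and $s=\Sigma(\tU)$, and let $\tC$ be optimal for $\Sigma(\tU)$. By Eq.~\eqref{eq:sdp} there is an operator $H\ge0$ on $\rA\rB\rB'$ with
\[
J(\tN)\le I_\rA\otimes J(\tC)+H,\qquad\Tr_{\rB'}H\le\tfrac s2\,I_{\rA\rB}.
\]
The average of the conjugates of $H$ by the $d^2$ Weyl operators of $\rA$ is $I_\rA/d\otimes\Tr_\rA H$. One of these conjugates is $H$ itself, so $H\le I_\rA\otimes H'$ with $H'=d\Tr_\rA H$. Moreover, $\Tr_{\rB'}H'\le(\lambda-1)I_\rB$. The operator
\[
H''=H'+\big[(\lambda-1)I_\rB-\Tr_{\rB'}H'\big]\otimes I_{\rB'}/d_{\rB'}
\]
satisfies $H''\ge H'\ge0$ and $\Tr_{\rB'}H''=(\lambda-1)I_\rB$. Hence $(J(\tC)+H'')/\lambda$ is the Choi operator of a channel $\tC'$, and $J(\tN)\le\lambda\,I_\rA\otimes J(\tC')$.
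\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Let $\tC$ be any channel on $\rB$, with Kraus operators $K_l$. By Proposition~\ref{prop:controlled}, it suffices to find $j$ with $\dn{\tU_j-\tC}\ge2\sin(\varphi/2)-4/\sqrt m$. The idea is to find two adjacent intervals of labels on which $\tC$ acts almost identically, and to let Alice place her phase step between them.

For each label $b$, let $g_b$ be the vector with components $\bra bK_l\ket b$. Trace preservation gives $\|g_b\|\le1$. For a dyadic interval $L\subseteq\{0,\dots,2^m-1\}$, let $g_L$ be the average of $g_b$ over $L$. If $|L|\ge2$, let $L_0$ and $L_1$ be its left and right halves, and put $h_L=(g_{L_1}-g_{L_0})/2$. The parallelogram law gives
\[
\|h_L\|^2=\tfrac12\big(\|g_{L_0}\|^2+\|g_{L_1}\|^2\big)-\|g_L\|^2 .
\]
Average this identity over the intervals of each length, and add over the $m$ lengths $2,4,\dots,2^m$. The right-hand side telescopes to a number that is at most $1$. Hence some $L$ has $\|h_L\|\le1/\sqrt m$.

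Fix this $L$, and let $j$ be the smallest element of $L_1$. Then $U_j$ acts as $1$ on the labels in $L_0$ and as $e^{i\varphi}$ on those in $L_1$. With $\beta=(\pi+\varphi)/2$, define the unit vectors
\[
\psi=\frac1{\sqrt{|L|}}\sum_{b\in L}\ket{bb},\qquad
\xi=\frac1{\sqrt{|L|}}\Big(\sum_{b\in L_0}\ket{bb}+e^{i\beta}\sum_{b\in L_1}\ket{bb}\Big)
\]
of $\rB\rR$. Prepare $\psi$, apply the channel to $\rB$, and test for $\xi$. For $\tU_j$, the test succeeds with probability $\cos^2\frac{\varphi-\beta}2$. For $\tC$, it succeeds with probability
\begin{align*}
\sum_l|\bra\xi K_l\ket\psi|^2&=\big\|\tfrac12\big(g_{L_0}+e^{-i\beta}g_{L_1}\big)\big\|^2
=\big\|\cos\tfrac\beta2\;g_L-i\sin\tfrac\beta2\;h_L\big\|^2\\
&\le\cos^2\tfrac\beta2+\|h_L\|+\|h_L\|^2\le\cos^2\tfrac\beta2+\frac2{\sqrt m}.
\end{align*}
Our choice of $\beta$ gives $\cos^2\frac{\varphi-\beta}2-\cos^2\frac\beta2=\sin\frac\varphi2$. The two probabilities therefore differ by at least $\sin\frac\varphi2-2/\sqrt m$, and the diamond distance is at least twice this difference.
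\end{proof}

\end{document}
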